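\documentclass{amsart}
\usepackage[a4paper,margin=20ex]{geometry}
\usepackage{amsmath,amssymb,esint,hyperref}
\newtheorem*{defin}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tD}{\widetilde\Delta}

\title[Sharp Sobolev regularity for nonlocal equations]{Sharp Sobolev regularity for linear nonlocal equations with and without VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nowak proved that weak solutions of linear nonlocal equations of order $2s$ with VMO coefficients belong to $W^{t,p}_{loc}$ for $t<\min\{2s,1\}$. We extend this theorem to bounded coefficients that, at small scales, are only weakly close to elliptic translation invariant ones. Such coefficients may have large mean oscillation and change sign near every point of the diagonal. We then decide whether the endpoint can be included and whether the assumption on the coefficient can be dropped. The endpoint $t=\min\{2s,1\}$ is attained if the mean oscillation is square-Dini (Dini if $s=1/2$), and it fails for every other modulus. In particular, for $s>1/2$ a solution with a continuous coefficient need not have a weak gradient. For measurable coefficients with values in $[\Lambda^{-1},\Lambda]$, the optimal gain of differentiability is of order exactly $1/\Lambda$.
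\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlocal equations}
Let $\Omega\subset\R^n$ be open, $s\in(0,1)$ and
$$\tau:=\min\{2s,1\}.$$
We ask how many derivatives a solution of
\begin{equation}\label{eq}
L_Au=f\text{ in }\Omega,\qquad L_Au(x)=2\,p.v.\int_{\R^n}A(x,y)\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\end{equation}
has when $A$ is rough. For $\Lambda\ge1$, let $\cL(\Lambda)$ be the set of measurable real functions with $A(x,y)=A(y,x)$ and $|A|\le\Lambda$. Let $\cL_0(\Lambda)$ be the subset on which also $A\ge\Lambda^{-1}$. We write $L^1_{2s}$ for the $L^1$ space with weight $(1+|x|)^{-n-2s}$.

\begin{defin}
Let $f$ be a distribution in $\Omega$. A function $u\in W^{s,2}_{loc}(\Omega)\cap L^1_{2s}$ is a weak solution of \eqref{eq} if for all $\varphi\in C_c^\infty(\Omega)$
$$\cE_A(u,\varphi):=\int_{\R^n}\int_{\R^n}A(x,y)\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dydx=\langle f,\varphi\rangle .$$
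\end{defin}

Our starting point is the main theorem of Nowak \cite{N2}. It states that if $n>2s$ and $A\in\cL_0(\Lambda)$ is VMO near the diagonal, then weak solutions $u\in W^{s,2}(\R^n)$ satisfy
\begin{equation}\label{nowak}
f\in L^{\frac{np}{n+(2s-t)p}}_{loc}(\Omega)\implies u\in W^{t,p}_{loc}(\Omega)\qquad(2<p<\infty,\ s\le t<\tau).
\end{equation}

\subsection{Weakly VMO coefficients}
Put $d\nu(h)=|h|^{-n-2s}dh$. Let $\cT(\Lambda)$ consist of the even measurable functions $a:\R^n\to[-\Lambda,\Lambda]$ whose symbol is elliptic in the sense that
$$m_a(\xi):=\int|e^{ih\cdot\xi}-1|^2a(h)\,d\nu(h)\ge\Lambda^{-1}m_1(\xi)\quad\text{for all }\xi .$$
Here $m_1(\xi)=\gamma(s)|\xi|^{2s}$, where $\gamma(t):=\int|e^{ih_1}-1|^2|h|^{-n-2t}dh$.

\begin{defin}
We call $A\in\cL(\Lambda)$ weakly $(\delta,R)$-BMO in $\Omega$ if for every ball $B\Subset\Omega$ of radius at most $R$ there is $a\in\cT(\Lambda)$ with
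\begin{equation}\label{weak}
\Big|\int_{B'}\int_{B''}\big(A(x,y)-a(x-y)\big)\,dydx\Big|\le\delta|B|^2\quad\text{for all balls }B',B''\subset B .
\end{equation}
We call $A$ weakly VMO in $\Omega$ if for all $\delta>0$ and $\Omega'\Subset\Omega$ it is weakly $(\delta,R)$-BMO in $\Omega'$ for some $R>0$.
\end{defin}

The absolute value in \eqref{weak} stands outside the integral. The $(\delta,R)$-BMO coefficients of \cite{N2,DN} satisfy \eqref{weak} with constant $a$. A coefficient of a different kind is
\begin{equation}\label{example}
A(x,y)=1+\lambda\cos\frac{x_1+y_1}{|x-y|^2},\qquad\lambda>0\text{ arbitrary}.
\end{equation}
For fixed $h=y-x$, the cosine has integral $O(r^{n-1}|h|^2)$ over any convex subset of a ball of radius $r$. So \eqref{weak} holds with $a=1$ and $\delta=C\lambda r$, and $A$ is weakly VMO. Yet its mean oscillation on every small set $B\times B$ is comparable to $\lambda$, and for $\lambda>1$ it changes sign there.

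For the endpoint we need a modulus. With $A_h(x):=A(x,x+h)$, set
$$\omega_A(r):=\operatorname*{ess\,sup}_{|h|\le r}\ \sup_B\fint_B|A_h-(A_h)_B|\,dx,$$
where $B$ runs over the balls of radius at most $r$ with $B\cup(B+h)\subset\Omega$. The relevant condition on a modulus $\omega$ is
\begin{equation}\label{D}
\int_0^1\omega(r)^2\,\frac{dr}r<\infty\ \text{ if }s\ne\tfrac12,\qquad\int_0^1\omega(r)\,\frac{dr}r<\infty\ \text{ if }s=\tfrac12 .
\end{equation}
Every $A\in\cL_0(\Lambda)$ with $\omega_A(0+)=0$ is weakly VMO: take $a(h)=\fint_BA(x-\frac h2,x+\frac h2)\,dx$. Condition \eqref{D} does not force continuity. Near the origin, the example $2+\sin\log|\log(|x|+|y|)|$ of \cite{N2} has $\omega_A(r)\le C/|\log r|$.

\subsection{Main results}
The function spaces are recalled in Section \ref{spaces}.

\begin{thm}\label{T1}
Let $\Lambda\ge1$ and $2s-\tau<t<\tau$. There is $\delta=\delta(n,s,t,\Lambda)>0$ with the following property. If $A\in\cL(\Lambda)$ is weakly $(\delta,R)$-BMO in $\Omega$, then for every weak solution of \eqref{eq} and every $p\in[1,\infty]$,
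$$f\in W^{t-2s,p}_{loc}(\Omega)\implies u\in W^{t,p}_{loc}(\Omega).$$
If $\Omega'\Subset\Omega$ and $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $\overline{\Omega'}$, then
$$\|u\|_{W^{t,p}(\Omega')}\le C\big(\|\zeta u\|_{W^{s,2}}+\|u\|_{L^1_{2s}}+\|\zeta f\|_{W^{t-2s,p}}\big),$$
where $C=C(n,s,t,p,\Lambda,R,\Omega',\zeta)$. For weakly VMO coefficients the implication holds for all these $t$ and $p$.
\end{thm}

This contains \eqref{nowak}, because $2s-\tau<s$ and $L^q\subset W^{t-2s,p}$ for $q=\frac{np}{n+(2s-t)p}>1$. The next two results concern $t=\tau$.

\begin{thm}\label{T2}
Let $A\in\cL_0(\Lambda)$, or more generally let $A\in\cL(\Lambda)$ be weakly VMO in $\Omega$. If $\omega_A$ satisfies \eqref{D}, then for every weak solution of \eqref{eq} and every $p\in(1,\infty)$,
$$f\in H^{\tau-2s,p}_{loc}(\Omega)\implies u\in H^{\tau,p}_{loc}(\Omega).$$
\end{thm}

Thus for $s\le1/2$, data in $L^p_{loc}$ give $u\in H^{2s,p}_{loc}$. For $s>1/2$, data in $L^q_{loc}$ with $q=\frac{np}{n+(2s-1)p}>1$ give $\nabla u\in L^p_{loc}$.

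\begin{thm}\label{T3}
Let $\omega:(0,\infty)\to(0,\frac12]$ be continuous and nondecreasing with $\omega(0+)=0$, and suppose that \eqref{D} fails. Then there are a continuous $A\in\cL_0(2)$ with $|A(x,y)-1|\le\omega(|x-y|)$ and a weak solution of $L_Au=f$ in $\R^n$ such that:
\begin{enumerate}
\item[(i)] if $s\le1/2$, then $f$ is bounded and continuous, but
$$\sup_{0<|h|<1}|h|^{-2s}\|u(\cdot+h)-u\|_{L^1((0,2\pi)^n)}=\infty;$$
\item[(ii)] if $s>1/2$, then $f=0$, but $u\notin W^{1,1}_{loc}(\R^n)$.
\end{enumerate}
\end{thm}

In both cases $A$ is VMO and $\omega_A\le2\omega$, while $u$ lies in no space $W^{\tau,p}_{loc}$ or $H^{\tau,p}_{loc}$. So the range $t<\tau$ in \eqref{nowak} and Theorem \ref{T1} is optimal, and so is condition \eqref{D}. Our last result describes what is left for measurable coefficients.

\begin{thm}\label{T4}
Let $n>2s$ and $Q_0=(0,1)^n$. There are $c,C>0$, depending only on $n$ and $s$, such that:
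\begin{enumerate}
\item[(i)] If $A\in\cL_0(\Lambda)$ and $f\in L^2_{loc}(\Omega)$, every weak solution of \eqref{eq} lies in $W^{s+c/\Lambda,2}_{loc}(\Omega)$.
\item[(ii)] For every $\Lambda\ge C$ there are $A\in\cL_0(\Lambda)$ and a bounded weak solution $u\in W^{s,2}(\R^n)$ of $L_Au=0$ in $Q_0$ with
$$u\notin W^{t,p}_{loc}(Q_0)\quad\text{whenever}\quad1\le p<\infty,\quad\frac{2s}p+\frac C\Lambda\le t<1 .$$
\item[(iii)] For every $t\in(s,1)$ there are $\Lambda$, $A\in\cL_0(\Lambda)$ and a bounded weak solution $u\in W^{s,2}(\R^n)$ of $L_Au=0$ in $Q_0$ with $u\notin W^{t,1}_{loc}(Q_0)$.
\end{enumerate}
\end{thm}

By (i) and (ii), the optimal gain over $W^{s,2}$ is comparable to $1/\Lambda$. Moreover, solutions of $L_Au=0$ with $A\in\cL_0(\Lambda)$ are locally bounded \cite{DKP}, so finite energy already puts them in $W^{t,p}_{loc}$ for $t<\min\{s,2s/p\}$. By (ii) and (iii), for each $p\in[1,\infty)$ this is the exact threshold for regularity valid for all $\Lambda$.

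\subsection{Comparison with local elliptic equations}
For $\operatorname{div}(b\nabla u)=f$, weak closeness of coefficients does not imply closeness of solutions. In one dimension, for instance, rapid oscillations homogenize to the harmonic mean. For \eqref{eq}, weak-$*$ convergence of coefficients does pass to solutions, see \cite{BE,KPZ}. Theorem \ref{T1} uses this fact at every small scale. In the other direction, continuity of $b$ yields $\nabla u\in L^p_{loc}$ for all $p<\infty$ when $f=0$. Theorem \ref{T3}(ii) shows that this is lost for every order $2s\in(1,2)$.

\subsection{Previous related results}
Regularity for $t<\tau$ was proved in \cite{MSY} for H\"older continuous coefficients and in \cite{FMSY} for continuous ones. The VMO case is due to Nowak \cite{N1,N2}, who also covered coefficients that are continuous under diagonal translations. Diening and Nowak \cite{DN} gave a new proof, with borderline cases, a wider range of integrability exponents and the fractional $p$-Laplacian. Further extensions are in \cite{BK,SS}, and H\"older estimates for singular kernels are in \cite{FR}. These works measure the oscillation in a strong norm, which excludes \eqref{example}. Theorem \ref{T1} also answers a question in \cite[Section 1.6]{N2}: for a bounded VMO coefficient, it suffices to bound from below its averages over small sets $B\times B$.

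For $s>1/2$, gradient estimates in $L^p$ under H\"older conditions were obtained in \cite{FMSY,KNS}. Kuusi, Nowak and Sire \cite{KNS} ask whether a Dini condition suffices for their pointwise gradient estimate. Theorem \ref{T2} gives the $L^p$ consequence of that estimate under a weaker condition, though not the pointwise estimate itself. For operators in nondivergence form, Ryu \cite{Ryu} proved $H^{2s,p}$ estimates under Dini continuity. Dong, Jung and Kim \cite{DJK} showed that square-Dini continuity is the sharp condition there, adapting a counterexample of C.~Liu. Their paper is the closest to Theorems \ref{T2} and \ref{T3}. For $s<1/2$, $L_A$ can be read in nondivergence form. In that range, what we add is that only the mean oscillation near the diagonal matters, that the result applies to weak solutions, and that there is a counterexample with $A(x,y)=A(y,x)$. For $s\ge1/2$ the two classes of operators differ.

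For measurable coefficients, some gain of regularity is known from \cite{BR,KMS,Sch,ABES}. Balci, Diening, Kassmann and Lee \cite{BDKL} raised the problem of sharp upper bounds for this gain. Their solutions $|x|^{-\delta}x_1$, with $n\ge2$ and $\delta\le1/2$, belong to $W^{1,2}_{loc}$. They therefore leave open whether the case $p=2$ of \cite{N2} needs any assumption on $A\in\cL_0(\Lambda)$. Theorem \ref{T4} shows that it does.

\subsection{Some remaining open questions}
Theorem \ref{T4} determines the order of the optimal gain, but not its exact value. We treat neither nonlinear equations nor boundary regularity.

\subsection{Approach}
For Theorem \ref{T1} we build an approximate inverse of $L_A$, freezing the coefficient separately at each point and each dyadic frequency. Distant frequencies interact weakly for every bounded $A$, provided $2s-\tau<t<\tau$. Nearby frequencies test $A-a$ against a precompact subset of $L^1(\R^{2n})$, so \eqref{weak} is enough to control them. At $t=\tau$ a paraproduct remains, which is controlled by \eqref{D}. For $s<1/2$ we estimate it by the frequency splitting of the coefficient used in \cite{DJK}, combined with the John--Nirenberg inequality.

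In the counterexamples, the coefficient is fitted to the solution. Theorem \ref{T3} uses Riesz products, which are a classical tool for the sharpness of square-Dini conditions, compare \cite{FKP}. For Theorem \ref{T4} we take a self-similar function and obtain $A$ from the Hahn--Banach theorem.

\subsection{Brief outline of the paper}
Sections \ref{spaces} and \ref{freq} contain tools. Sections \ref{inverse} and \ref{endpoint} prove the estimates for compactly supported functions. Sections \ref{counter1} and \ref{counter2} construct the examples, and Section \ref{proofs} deduces the main results.

\subsection{Some notation}
We write $D_hv=v(\cdot+h)-v$, so that
$$\cE_A(v,\varphi)=\iint A_h\,D_hv\,D_h\varphi\,dx\,d\nu(h).$$
For $v\in H^s:=W^{s,2}(\R^n)$, we regard $L_Av$ as the element $\cE_A(v,\cdot)$ of $H^{-s}$. A function $a\in\cT(\Lambda)$ is identified with the coefficient $a(x-y)$. Averages are denoted by $v_B$, positive and negative parts by $v_\pm\ge0$, and iterates of the Hardy--Littlewood maximal operator by $\cM^i$. The spectrum of $v$ is the support of $\hat v$. We put
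$$K_j(x):=2^{jn}(1+2^j|x|)^{-n-2s}.$$
Finally, $\cA g$ denotes the convolution of $|g|$ with some nonnegative, radially nonincreasing kernel of integral at most $1$. The kernel does not depend on $g$, but it may change from one occurrence to the next. This class of kernels is closed under convolutions and convex combinations.

\section{Fractional Sobolev spaces}\label{spaces}
Fix a radial $\phi\in C_c^\infty(B_2)$ with $\phi=1$ on $B_1$, and let $\psi=\phi-\phi(2\,\cdot)$. Let $S_j$ be the Fourier multiplier with symbol $\phi(2^{-j}\xi)$, and set
$$\Delta_0=S_0,\quad\Delta_j=S_j-S_{j-1}\ (j\ge1),\quad\tD_j=\sum_{|k-j|\le1}\Delta_k,\quad\Delta_j^*=\sum_{|k-j|\le3}\Delta_k .$$
Then $\tD_j\Delta_j=\Delta_j$. We use the norms
$$\|v\|_{W^{\sigma,p}}=\|(2^{j\sigma}\Delta_jv)_j\|_{\ell^p(L^p)},\qquad\|v\|_{H^{\sigma,p}}=\|(2^{j\sigma}\Delta_jv)_j\|_{L^p(\ell^2)},$$
the first for $\sigma\notin\mathbb Z$ and $1\le p\le\infty$, the second for $\sigma\in\R$ and $1<p<\infty$. For $0<\sigma<1$, $W^{\sigma,p}$ is the usual Sobolev--Slobodeckij space, or the H\"older space if $p=\infty$. Also $H^{0,p}=L^p$ and $H^{1,p}=W^{1,p}$. Local spaces are defined by multiplication with cutoff functions. Besides the usual embeddings, we need the following standard facts, see \cite{Gr,Tr}.

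(F1) In either norm, $\Delta_j$ may be replaced by $\tD_j$. The norm of $\sum_j\tD_jg_j$ is at most $C$ times the corresponding sequence norm of $(2^{j\sigma}g_j)_j$.

(F2) The map $(g_j)\mapsto(\cA g_j)$ is bounded on $\ell^p(L^p)$. We have $\cA g\le\cM g$, and $(g_j)\mapsto(\cM g_j)$ is bounded on $L^p(\ell^2)$ for $1<p<\infty$ (Fefferman--Stein).

(F3) If $\sigma\ge0$, $1<p_1,p_2<\infty$ and $\frac1r=\frac1{p_1}+\frac1{p_2}<1$, then $\|vw\|_{H^{\sigma,r}}\le C\|v\|_{H^{\sigma,p_1}}\|w\|_{H^{\sigma,p_2}}$ (Kato--Ponce).

(F4) Let $b\in L^\infty$ have mean oscillation at most $\epsilon$ on all balls of radius at most $r$. If $2^{-k}\le32r$ and $q<\infty$, then for all cubes $Q$ of side $2^{-k}$ (John--Nirenberg)
$$\|\Delta_{k+1}b\|_\infty+\|b-S_kb\|_{BMO}+\Big(\fint_Q|b-S_kb|^q\Big)^{1/q}\le C(n,q)\,\epsilon .$$

(F5) For $1<p<\infty$ and $N\ge6$ we have the paraproduct estimate
$$\|(\Delta_j^*b\;S_{j-N}g)_{j\ge N}\|_{L^p(\ell^2)}\le C(n,p,N)\|b\|_{BMO}\|g\|_p .$$

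\section{Interaction of frequencies}\label{freq}

\subsection{Bounded coefficients}
Splitting the integral at $|h|=2^{-j}$ and $|h|=2^{-k}$ gives
$$m_{jk}:=\int\min\{1,2^j|h|\}\min\{1,2^k|h|\}\,d\nu\le C(1+|j-k|)\,2^{2s\max\{j,k\}-\tau|j-k|}.$$
Consequently
\begin{equation}\label{bl}
2^{(t-2s)j}m_{jk}2^{-tk}\le Cb_{j-k},\qquad b_l:=(1+|l|)\begin{cases}2^{-(\tau-t)l},&l\ge0,\\2^{-(t-2s+\tau)|l|},&l<0.\end{cases}
\end{equation}
The sequence $(b_l)$ is summable if $2s-\tau<t<\tau$. For $t=\tau$ it is still summable over $l<0$.

\begin{lem}\label{L1}
Let $A\in\cL(\Lambda)$ and $v\in H^s$. If $|\chi|+2^{-j}|\nabla\chi|\le K_j$, then for all $x$
\begin{equation}\label{basic}
\iint|A_h|\,|D_hv|\,|D_h[\chi(x-\cdot)]|\,dy\,d\nu\le C\,K_j*\Big(\int\min\{1,2^j|h|\}|A_h|\,|D_hv|\,d\nu\Big)(x).
\end{equation}
In particular, the right-hand side bounds $|\tD_jL_Av(x)|$. Moreover,
\begin{equation}\label{offdiag}
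|\tD_jL_A\Delta_kv|\le C\Lambda\,m_{jk}\,\cA\Delta_kv .
\end{equation}
\end{lem}

\begin{proof}
We have $|D_h\chi|\le C\min\{1,2^j|h|\}(K_j+K_j(\cdot+h))$. The substitution $(y,h)\mapsto(y+h,-h)$ preserves $|A_h(y)D_hv(y)|$ and turns the shifted term into the unshifted one. This proves \eqref{basic}.

Put $g=K_k*|\Delta_kv|$. Since $\Delta_kv=\tD_k\Delta_kv$, the same kernel bound gives
$$|D_h\Delta_kv|\le C\min\{1,2^k|h|\}\big(g+g(\cdot+h)\big),$$
and $g(\cdot+h)\le Cg$ for $|h|\le2^{-k}$. On $|h|>2^{-k}$ the density $\min\{1,2^j|h|\}|h|^{-n-2s}$ is radially decreasing. Extended by a constant to $B_{2^{-k}}$, it has integral at most $Cm_{jk}$. Now \eqref{offdiag} follows from \eqref{basic}.
\end{proof}

\subsection{Frozen coefficients}
The symbol $m_a$ need not be smooth. We invert it by a quantitative Wiener lemma, using an argument that goes back to Brandenburg \cite{Br}.

\begin{lem}\label{L2}
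For $a\in\cT(\Lambda)$ define $\Phi_a$ by $\hat\Phi_a=\psi/m_a$. Then $|\Phi_a|+|\nabla\Phi_a|\le C(n,s,\Lambda)K_0$.
\end{lem}

\begin{proof}
Let $\|g\|_*=\sup|g|/K_0$ and $\vartheta=\frac{4s}{n+4s}$. Splitting the domains of integration gives
$$\|g*g'\|_*\le C(\|g\|_*\|g'\|_1+\|g\|_1\|g'\|_*),\qquad\|g\|_1\le C\|g\|_*^{1-\vartheta}\|g\|_2^\vartheta\le C\|g\|_* .$$
Choose a Schwartz function $\chi$ with $\hat\chi\in C_c^\infty(\R^n\setminus\{0\})$, $0\le\hat\chi\le1$ and $\hat\chi=1$ on $\operatorname{supp}\psi$. Put $M=\Lambda\max_{\operatorname{supp}\hat\chi}m_1$ and
$$g=\chi-\frac1M\int\big(2\chi-\chi(\cdot+h)-\chi(\cdot-h)\big)a(h)\,d\nu .$$
Then $\|g\|_*\le C$, and $\hat g=\hat\chi(1-m_a/M)$ takes values in $[0,\kappa]$ for some $\kappa=\kappa(n,s,\Lambda)<1$.

Define $g_k$ by $\hat g_k=\hat g^{2^k}$. We have $g_{k+1}=g_k*g_k$ and $\|g_k\|_2\le C\kappa^{2^k}$. Hence $y_k=\kappa^{-2^k}\|g_k\|_*$ satisfies $y_{k+1}\le Cy_k^{2-\vartheta}$. It follows that $\log y_k\le C(2-\vartheta)^k$, and so $\sum_k\|g_k\|_*\le C$. Since $\psi/m_a=M^{-1}\psi\prod_{k\ge0}(1+\hat g_k)$, we get $\|\Phi_a\|_*\le C\prod_k(1+C\|g_k\|_*)\le C$. For the gradient, replace $\psi$ by $i\xi\psi$.
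\end{proof}

\begin{lem}\label{L3}
Given $N\in\mathbb N$ and $\varepsilon>0$, there are $\ell\ge1$ and $\delta>0$ with the following property. Let $E\in\cL(2\Lambda)$ satisfy $|\int_{B'}\int_{B''}E|\le\delta|B_\ell|^2$ for all balls $B',B''\subset B_\ell$. Then
$$|\cE_E(v,\Phi_a(x-\cdot))|\le\varepsilon\,\cA v(x)$$
for all $a\in\cT(\Lambda)$, $x\in[0,1]^n$ and $v\in L^2$ with spectrum in $\overline{B_{2^N}}$. Here $\ell$, $\delta$ and the kernel of $\cA$ depend only on $n,s,\Lambda,N,\varepsilon$.
\end{lem}

\begin{proof}
Let $\Theta$ be the kernel of $S_N$. As $v=\Theta*v$,
$$\cE_E(v,\Phi_a(x-\cdot))=\int v(x-z)\,\Xi(z)\,dz,\qquad\Xi(z):=\cE_E\big(\Theta(x-z-\cdot),\Phi_a(x-\cdot)\big).$$
Lemma \ref{L2} and $K_0*K_0\le CK_0$ give $\int\min\{1,|h|\}|D_h\Phi_a|\,d\nu\le CK_0$. So \eqref{basic} justifies the use of Fubini's theorem and shows that $|\Xi|\le C_NK_0$. Choose $\eta>0$ with $\int\min\{\eta,C_NK_0\}\le\varepsilon$, and then $Z$ such that $C_NK_0(z)\le\eta$ for $|z|\ge Z$. It remains to arrange that $|\Xi(z)|\le\eta$ for $|z|\le Z$.

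Write $\Xi(z)=\iint EF\,dydy'$, where $F$ is the product of the two differences and $|y-y'|^{-n-2s}$. For $x\in[0,1]^n$, $|z|\le Z$ and $a\in\cT(\Lambda)$, these functions $F$ have the common integrable majorant
$$C\min\{1,|y-y'|^2\}\,(K_0(y)+K_0(y'))\,|y-y'|^{-n-2s}.$$
By Lemma \ref{L2} and the Arzel\`a--Ascoli theorem, they form a precompact subset of $L^1(\R^{2n})$. Finite linear combinations of functions $1_{B'\times B''}$ are dense in that space. Hence there are finitely many such combinations with each $F$ within $\eta/(4\Lambda)$ of one of them. Take $\ell$ so that $B_\ell$ contains all the balls involved. Then take $\delta$ so small that the integral of $E$ against each combination is at most $\eta/2$ in modulus.
\end{proof}

\section{Estimates below the endpoint}\label{inverse}

\subsection{An approximate inverse}\label{param}
Let $N\ge6$ and $\varepsilon>0$, and take $\ell,\delta$ from Lemma \ref{L3}. Suppose that $A\in\cL(\Lambda)$ is weakly $(\delta,R)$-BMO in $\Omega$, and let $U\Subset\Omega$ be open. Let $J\ge N$ be any integer with $\ell2^{-J}\le R$ and $(\ell+\sqrt n)2^{-J}<\operatorname{dist}(U,\partial\Omega)$.

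For $j>J$ and $x\in U$, let $x'\in2^{-j}\mathbb Z^n$ be the point with $x\in x'+2^{-j}[0,1)^n$. Let $a$ be the function that \eqref{weak} provides for the ball $B_{\ell2^{-j}}(x')$, and set
$$\Phi_{j,x}(y)=2^{j(n-2s)}\Phi_{a(2^{-j}\cdot)}(2^j(x-y)).$$
By Plancherel's theorem, $\cE_a(v,\Phi_{j,x})=\Delta_jv(x)$ for $v\in H^s$. For $F\in H^{-s}$ and $v\in H^s$ define
$$P_jF(x)=1_U(x)\langle F,\Phi_{j,x}\rangle,\qquad T_jv=1_U\Delta_jv-P_jL_Av,$$
$$P=\sum_{j>J}\tD_jP_j,\qquad T=\sum_{j>J}\tD_jT_j,\qquad\Gamma v=S_Jv+\sum_{j>J}\tD_j(1_{\R^n\setminus U}\Delta_jv).$$
Then
\begin{equation}\label{identity}
v-Tv=PL_Av+\Gamma v .
\end{equation}
Lemma \ref{L2} and the location of the spectrum of $\Phi_{j,x}$ give
\begin{equation}\label{Pj}
|P_jF|\le C2^{-2sj}K_j*|\tD_jF| .
\end{equation}
For $x\in U$ we have $T_jv(x)=\cE_{a-A}(v,\Phi_{j,x})$. Therefore
\begin{equation}\label{Tj}
|T_j\Delta_kv|\le\begin{cases}\varepsilon\,\cA\Delta_kv,&|j-k|<N,\\C2^{-2sj}m_{jk}\,\cA\Delta_kv,&|j-k|\ge N,\end{cases}
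\end{equation}
with $C=C(n,s,\Lambda)$. The first line is Lemma \ref{L3} after rescaling. The second follows from $\Delta_j\Delta_k=0$, \eqref{Pj} and \eqref{offdiag}.

If $v$ has compact support in $U$, the rapid decay of the kernel of $\Delta_j$ gives $\|1_{\R^n\setminus U}\Delta_jv\|_p\le C4^{-j}\|v\|_1$. So the norm of $\Gamma v$ in $W^{t,p}$ or $H^{t,p}$, $t\le1$, is at most $C\|v\|_1$. This constant depends also on $p$, $J$ and $\operatorname{dist}(\operatorname{supp}v,\partial U)$.

\begin{prop}\label{P1}
For $2s-\tau<t<\tau$ there is $\delta=\delta(n,s,t,\Lambda)>0$ with the following property. Let $A\in\cL(\Lambda)$ be weakly $(\delta,R)$-BMO in $\Omega$ and let $1\le p\le\infty$. If $v\in H^s$ is supported in $\Omega'\Subset\Omega$ and $L_Av\in W^{t-2s,p}$, then $v\in W^{t,p}$ and
$$\|v\|_{W^{t,p}}\le C\big(\|L_Av\|_{W^{t-2s,p}}+\|v\|_1\big),$$
with $C$ independent of $v$ and $A$.
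\end{prop}

\begin{proof}
Take $\Omega'\Subset U\Subset\Omega$. By \eqref{Tj}, \eqref{bl}, (F1) and (F2), every $w\in H^s\cap W^{t,p}$ satisfies
$$\|Tw\|_{W^{t,p}}\le C(n,s,\Lambda)\Big(\varepsilon4^N+\sum_{|l|\ge N}b_l\Big)\|w\|_{W^{t,p}} .$$
Choose first $N$ and then $\varepsilon$ so that this factor is at most $1/2$, both for $(t,p)$ and for $(s,2)$. This fixes $\delta$ independently of $p$. By \eqref{identity} and \eqref{Pj}, $g=v-Tv$ belongs to $H^s\cap W^{t,p}$, and its $W^{t,p}$ norm obeys the asserted bound. The series $\sum_{i\ge0}T^ig$ converges in both spaces, and its sum in $H^s$ is $v$.
\end{proof}

\subsection{Measurable coefficients}
The next result is the perturbation argument of Meyers \cite{Me} with explicit constants.

\begin{prop}\label{P2}
Let $A\in\cL_0(\Lambda)$, $s\le t<\tau$ and
$$\kappa:=\frac{\Lambda^2-1}{\Lambda^2+1}\,\frac{\sqrt{\gamma(t)\gamma(2s-t)}}{\gamma(s)}<1 .$$
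If $v\in H^s$ and $L_Av\in W^{t-2s,2}$, then $v\in W^{t,2}$.
\end{prop}

\begin{proof}
Let $\bar a=(\Lambda+\Lambda^{-1})/2$ and $|w|_t=\|(-\Delta)^{t/2}w\|_2$. As $|A-\bar a|\le\frac{\Lambda^2-1}{\Lambda^2+1}\bar a$, the Cauchy--Schwarz inequality gives
$$|\cE_{\bar a-A}(w,\varphi)|\le\kappa\,\bar a\gamma(s)\,|w|_t\,|\varphi|_{2s-t}.$$
By Plancherel's theorem, $T_0=(1+\bar aL_1)^{-1}L_{\bar a-A}$ therefore satisfies $|T_0w|_t\le\kappa|w|_t$ and $\|T_0w\|_2\le C|w|_t$. The case $t=s$ shows that $T_0^iv\to0$ in $H^s$. Now $g=v-T_0v=(1+\bar aL_1)^{-1}(v+L_Av)$ lies in $W^{t,2}$, and $v=\sum_iT_0^ig$ converges there.
\end{proof}

\section{Estimates at the endpoint}\label{endpoint}
In this section $A\in\cL(\Lambda)$ and $1<p<\infty$. We assume that the modulus $\omega=\omega_A$, taken over all of $\R^n$, satisfies \eqref{D}. Note that $\omega\le2\Lambda$. For $N\ge6$ put
$$\Pi v=\big(2^{(\tau-2s)j}\tD_jL_AS_{j-N}v\big)_{j\ge N}.$$

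\begin{lem}\label{L4}
There are finite numbers $\epsilon_I$, $I\ge0$, tending to zero, such that
$$\|\Pi v\|_{L^p(\ell^2)}\le\epsilon_I\|v\|_{H^{\tau,p}}$$
for all $v\in H^s\cap H^{\tau,p}$ with $\Delta_kv=0$ for $0\le k<I$.
\end{lem}

\begin{proof}
Let $\beta=2s$ if $s<1/2$ and $\beta=2s-1$ if $s>1/2$. In these cases, \eqref{D} and Young's inequality show that
$$\omega_k:=\sum_{i\ge0}2^{-\beta i}\omega(2^{i-k}),\qquad k\ge0,$$
is square summable. We also note that convolving all $A_h$ with one fixed kernel preserves the symmetry $A_{-h}(\cdot+h)=A_h$.

\emph{The case $s>1/2$.} Let $w=S_{j-N}v$, which vanishes for $j<I$. Its spectrum lies in $B_{2^{j-4}}$, so $\tD_jL_Aw$ does not change if $A_h$ is replaced by $\Delta_j^*A_h$. Lemma \ref{L1} gives
\begin{equation}\label{lowhigh}
|\tD_jL_Aw|\le CK_j*\int\min\{1,2^j|h|\}\,|\Delta_j^*A_h|\,|D_hw|\,d\nu .
\end{equation}
By (F4), $|\Delta_j^*A_h|\le C\omega(\max\{|h|,2^{-j}\})$. Also $\fint_{B_r}|D_hw|\,dh\le r\cM\nabla w\le Cr\cM^2\nabla v$. Summing over dyadic annuli, the range $|h|\le2^{-j}$ contributes at most $C2^{(2s-1)j}\omega(2^{-j})\cM^3\nabla v$ to \eqref{lowhigh}. The range $|h|>2^{-j}$ contributes at most $C2^{(2s-1)j}\omega_j\cM^3\nabla v$. So we may take $\epsilon_I=C(\sum_{j\ge I}\omega_j^2)^{1/2}$.

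\emph{The case $s=1/2$.} Estimate \eqref{lowhigh} and the bound for $|h|\le2^{-j}$ remain valid. For the other range, (F2) and Minkowski's inequality give the bound
$$C\int\big\|\big(1_{\{2^{-j}<|h|\}}\,\Delta_j^*A_h\;S_{j-N}D_hv\big)_{j\ge N}\big\|_{L^p(\ell^2)}\,d\nu(h).$$
Given $h$, let $i$ be the least integer $i\ge N$ with $2^{-i}<|h|$. In the integrand we can replace $A_h$ by $A_h-S_{i-5}A_h$, whose BMO norm is at most $C\omega(|h|)$ by (F4). Moreover $\|D_hv\|_p\le C\min\{|h|,2^{-I}\}\|v\|_{H^{1,p}}$. By (F5), the integral is at most
$$C\int_0^\infty\omega(r)\min\{r,2^{-I}\}\,\frac{dr}{r^2}\;\|v\|_{H^{1,p}} .$$
By the Dini condition, this factor is finite and tends to zero as $I\to\infty$.

\emph{The case $s<1/2$.} We use duality. Take $g_j\in C_c^\infty$, only finitely many of them nonzero, with $\|(g_j)\|_{L^{p'}(\ell^2)}\le1$. With $v_k=\Delta_kv$ and $G_k=\sum_{j\ge k+N}\tD_jg_j$,
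$$\sum_j\langle(\Pi v)_j,g_j\rangle=\sum_{k\ge I}\cE_A(v_k,G_k).$$
The difference $G_k-(1-S_{k+N})G_0$ involves only indices with $|j-k-N|\le3$. Hence $G:=\sup_k|G_k|\le C(\cM G_0+\sup_j\cM g_j)$. Fix $q\in(1,p')$ and put $H=(\cM(G^q))^{1/q}$. By (F1) and (F2), $\|H\|_{p'}\le C$.

The spectrum of $D_hv_k\,D_hG_k$ does not meet $\overline{B_{2^{k+1}}}$. So in $\cE_A(v_k,G_k)$ we may replace $A_h$ by $A_h-S_kA_h$, and by symmetry
$$|\cE_A(v_k,G_k)|\le2\iint|A_h-S_kA_h|\,|D_hv_k|\,G\,dx\,d\nu .$$
On a cube $Q$ of side $2^{-k}$ we have $\sup_Q|D_hv_k|\le C\inf_QK_k*|D_hv_k|$. H\"older's inequality and (F4) give
$$\fint_Q|A_h-S_kA_h|\,G\le C\omega(\max\{|h|,2^{-k}\})\inf_QH .$$
Sum over a grid of such cubes, and use $\fint_{B_r}|D_hv_k|\,dh\le C\min\{1,2^kr\}\cM^2v_k$ on dyadic annuli. As $2s<1$, this yields
$$|\cE_A(v_k,G_k)|\le C\omega_k\int2^{2sk}\cM^3v_k\;H\,dx .$$
The Cauchy--Schwarz inequality in $k$ and (F2) prove the claim with $\epsilon_I=C(\sum_{k\ge I}\omega_k^2)^{1/2}$.
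\end{proof}

\begin{prop}\label{P3}
{\rm(a)} For $v\in H^s\cap H^{\tau,p}$ we have $\|L_Av\|_{H^{\tau-2s,p}}\le C\|v\|_{H^{\tau,p}}$.

{\rm(b)} Suppose also that $A$ is weakly VMO in $\Omega$. If $v\in H^s$ has compact support in $\Omega$ and $L_Av\in H^{\tau-2s,p}$, then $v\in H^{\tau,p}$.
\end{prop}

\begin{proof}
(a) Write $\tD_jL_Av=\sum_k\tD_jL_A\Delta_kv$. Lemma \ref{L4} with $I=0$ handles the terms $k\le j-N$. For the others use \eqref{offdiag}, (F2) and \eqref{bl} with $t=\tau$.

(b) We use Section \ref{param} in a relatively compact open subset of $\Omega$, with $U\supset\operatorname{supp}v$. Since $T_jS_{j-N}=-P_jL_AS_{j-N}$, estimates \eqref{Pj} and \eqref{Tj} give, for $w\in H^s\cap H^{\tau,p}$,
$$\|Tw\|_{H^{\tau,p}}\le C\Big(\varepsilon4^N+\sum_{l\le-N}b_l\Big)\|w\|_{H^{\tau,p}}+C\|\Pi w\|_{L^p(\ell^2)},$$
where $C$ does not depend on $N,\varepsilon,J$. Let $T'=T(1-S_J)$. The operators $1-S_J$ are uniformly bounded, and Lemma \ref{L4} applies to $(1-S_J)w$ with $I=J$. Choose $N$, then $\varepsilon$, and finally $J$, so that $T'$ contracts both the $H^s$ norm and the $H^{\tau,p}$ norm by the factor $1/2$. By \eqref{identity},
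$$g=v-T'v=TS_Jv+PL_Av+\Gamma v\in H^s\cap H^{\tau,p}.$$
Hence $v=\sum_i(T')^ig\in H^{\tau,p}$.
\end{proof}

\section{Counterexamples at the endpoint}\label{counter1}
In this section $n=1$ and $\omega$ is as in Theorem \ref{T3}. Periodic means $2\pi$-periodic, and $\hat u(\mu)$ denotes a Fourier coefficient.

\subsection{The case $s>1/2$}

\begin{prop}\label{P4}
Theorem \ref{T3}{\rm(ii)} holds for $n=1$.
\end{prop}

\begin{proof}
Let $\epsilon>0$ be small. The constants below do not depend on it. Put
$$c_k=\epsilon\,\omega(4^{-k}),\qquad R_k(x)=\prod_{i=1}^k(1+c_i\cos4^ix),\qquad R_0=1 .$$
Let $w_k$ be the periodic function of mean zero with $w_k'=R_k-R_{k-1}=c_kR_{k-1}\cos4^kx$. Its spectrum lies in $\frac234^k\le|\xi|\le\frac434^k$. Since $|\log R_k(x)-\log R_k(y)|\le4\epsilon\sum_{i\le k}\min\{1,4^i|x-y|\}$, we have for small $\epsilon$
\begin{equation}\label{slow}
R_k(y)\le C(1+4^k|x-y|)R_k(x).
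\end{equation}
Let $\sigma$ be smooth away from $0$. On $w_k'$, the multiplier with symbol $\sigma(4^{-k}\xi)$ acts as convolution with a rescaled Schwartz function. So \eqref{slow} gives
\begin{equation}\label{mult}
|\sigma(4^{-k}D)w_k'|\le C_\sigma c_kR_k,\qquad\text{in particular}\quad|w_k|\le Cc_k4^{-k}R_k .
\end{equation}
As $R_k\le(1+\epsilon)^k$, the series $\sum w_k$ converges in $C^\beta$ for some $\beta\in(s,1)$ if $\epsilon$ is small. Thus
$$u(x)=x+\sum_{k\ge1}w_k(x)$$
belongs to $W^{s,2}_{loc}\cap L^1_{2s}$. Its derivative is the Riesz product $\lim R_k$. Because $\sum c_k^2=\infty$, this is a nonzero singular measure \cite[Chapter V, \S7]{Zy}. Hence $u\notin W^{1,1}_{loc}$.

For $4^{-k}\le h\le2\cdot4^{-k}$, estimates \eqref{slow}, \eqref{mult} and $R_i\le2^{i-k}R_k$ $(i\ge k)$ give
\begin{equation}\label{incr}
D_hu(x)=\int_x^{x+h}R_k+\sum_{i>k}D_hw_i(x)\ge(c-C\epsilon)4^{-k}R_k(x)\ge\tfrac c24^{-k}R_k(x).
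\end{equation}
Fix $\theta\in C_c^\infty((1,2))$ with $\theta\ge0$ and $\int\theta=1$, and let $\theta_k=4^k\theta(4^k\cdot)$. Since $\hat\theta(\xi)\ne1$ for $\xi\ne0$, there is a real trigonometric polynomial $G_k$, with the same spectrum as $w_k$, such that
$$\int\theta_k(h)D_{-h}G_k\,dh=L_1w_k .$$
By \eqref{mult}, $|G_k|\le Cc_k4^{k(2s-1)}R_k$. Define a symmetric function $E$ by $E(x,x)=0$ and
$$E(x,x+h)=-\sum_{k\ge1}\frac{\theta_k(h)\,G_k(x)\,h^{1+2s}}{2D_hu(x)},\qquad h>0,$$
where the $k$th term is zero for $h\notin\operatorname{supp}\theta_k$. These supports are disjoint. By \eqref{incr}, the $k$th term is at most $Cc_k\le C\epsilon\,\omega(h)$ in modulus. So $E$ is continuous, and $|E(x,y)|\le\omega(|x-y|)$ for small $\epsilon$. Finally, for $\varphi\in C_c^\infty(\R)$,
$$\cE_E(u,\varphi)=-\sum_k\int\theta_k(h)\int G_k\,D_h\varphi\,dx\,dh=-\sum_k\cE_1(w_k,\varphi)=-\cE_1(u,\varphi),$$
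because $\cE_1(x,\varphi)=0$. Thus $L_{1+E}u=0$.
\end{proof}

\subsection{The case $s\le1/2$}
Fix $\beta\in(s,2s)$. Call $(u,E)$ an \emph{$r$-pair} if $u$ is smooth and periodic, and $E$ is smooth, symmetric, invariant under $(x,y)\mapsto(x+2\pi,y+2\pi)$, supported in $\{r\le|x-y|\le1\}$, and bounded in modulus by $\omega(|x-y|)$.

\begin{lem}\label{L5}
Given an $r$-pair $(u,E)$ with $r\le1$, and $\epsilon>0$, there are $\mu\in\mathbb N$, $\tilde r\le r/2$ and an $\tilde r$-pair $(\tilde u,\tilde E)$ such that $\tilde E=E$ for $|x-y|\ge r$ and
$$\|\tilde u-u\|_{C^\beta}+\|L_{1+\tilde E}\tilde u-L_{1+E}u\|_\infty\le\epsilon,\qquad\mu^{2s}|\hat{\tilde u}(\mu)|\ge1/\epsilon .$$
\end{lem}

\begin{proof}
Let $M=8\pi\gamma(s)/\epsilon$. We first find a smooth periodic $z$ with
$$\|z-u\|_{C^\beta}+\|L_{1+E}(z-u)\|_\infty\le\frac\epsilon2,\qquad\mathcal N(z):=\int_{|h|<r}\omega(|h|)\,\|D_hz\|_{L^1(0,2\pi)}\,d\nu>M .$$
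If $s=1/2$, then $\mathcal N(z)=\infty$ for every nonconstant $z$, so this is clear. Let $s<1/2$. Take $k_0$ with $4^{1-k_0}<r$, and for large $l$ put
$$W=\Big(\sum_{k=k_0}^l\omega(4^{-k})^2\Big)^{1/2},\qquad c_k=\frac{\omega(4^{-k})}W,\qquad F=\operatorname{Im}\prod_{k=k_0}^l(1+ic_k\cos4^kx).$$
Then $|F|\le e^{1/2}$, $\hat F(0)=0$ and $\hat F(4^k)=c_k/2$. Let $v$ be the periodic solution of $L_1v=F$ with mean zero. As $\beta<2s$, the quantity $\|v\|_{C^\beta}+\|L_{1+E}v\|_\infty$ is bounded independently of $l$. For $4^{-k}\le h\le4^{1-k}$,
$$\|D_hv\|_{L^1(0,2\pi)}\ge2\pi|e^{i4^kh}-1|\,|\hat v(4^k)|\ge c\,c_k4^{-2sk}.$$
So $\mathcal N(v)\ge cW$, which tends to infinity with $l$, whereas $\mathcal N(u)<\infty$. We take $z=u+\epsilon'v$, with first $\epsilon'$ small and then $l$ large.

Next, approximate $-\frac12\omega(|h|)\operatorname{sgn}D_hz(x)$ by a smooth function $b(x,h)$ which is periodic in $x$, is supported in $\tilde r<|h|<r$ for some $\tilde r\in(0,r/2]$, and satisfies $|b|\le\frac12\omega(|h|)$. We can arrange that the smooth function
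$$g(x)=-2\int b(x,h)D_hz(x)\,d\nu(h)$$
has $\int_0^{2\pi}g>M$. Set
$$E'(x,y)=b(x,y-x)\cos\mu x+b(y,x-y)\cos\mu y,\qquad w=-\frac{g\cos\mu x}{\gamma(s)\mu^{2s}},$$
and let $\tilde E=E+E'$, $\tilde u=z+w$. This is an $\tilde r$-pair. As $\mu\to\infty$ we have $\|w\|_{C^\beta}\to0$ and, uniformly in $x$,
$$L_{E'}z=g\cos\mu x+o(1),\qquad L_1w=-g\cos\mu x+o(1),\qquad L_{\tilde E}w=o(1).$$
The first relation follows by integrating by parts in $y$, and the second by expanding $g$ in its Fourier series. The third holds because $\tilde E$ vanishes near the diagonal. Hence $L_{1+\tilde E}\tilde u-L_{1+E}z\to0$ uniformly. Also $\mu^{2s}|\hat{\tilde u}(\mu)|\to\hat g(0)/(2\gamma(s))>2/\epsilon$. So any sufficiently large $\mu$ works.
\end{proof}

\begin{prop}\label{P5}
Theorem \ref{T3}{\rm(i)} holds for $n=1$.
\end{prop}

\begin{proof}
Start from the $1$-pair $(0,0)$. Apply Lemma \ref{L5} repeatedly, with $\epsilon_m\le2^{-m}$ so small that $\sum_{i>m}\epsilon_i\le\mu_m^{-2s}$. Then $u_m\to u$ in $C^\beta$, and $L_{1+E_m}u_m$ converges uniformly to a continuous periodic function $f$. Away from the diagonal the sequence $E_m$ is locally eventually constant. Its limit $E$ is bounded by $\omega(|x-y|)$, so it is continuous everywhere. As $\beta>s$, dominated convergence shows that $u$ is a weak solution of $L_{1+E}u=f$. Finally,
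$$\mu_m^{2s}\|D_{\pi/\mu_m}u\|_{L^1(0,2\pi)}\ge4\pi\mu_m^{2s}|\hat u(\mu_m)|\ge4\pi(2^m-1).$$
Since $u$ is bounded, $\mu_m\to\infty$, and the claim follows.
\end{proof}

\section{Counterexamples with measurable coefficients}\label{counter2}

\subsection{A criterion for being a solution}
For fixed $u$, write $F_\varphi(x,y)=(u(x)-u(y))(\varphi(x)-\varphi(y))$ and $d\varpi=|x-y|^{-n-2s}dydx$.

\begin{lem}\label{HB}
Let $u\in H^s$ and $M\ge0$. Suppose that $\cE_1(u,\varphi)\le M\int(F_\varphi)_-\,d\varpi$ for all $\varphi\in C_c^\infty(\Omega)$. Then $L_Au=0$ in $\Omega$ for some symmetric measurable $A$ with $1\le A\le1+M$.
\end{lem}

\begin{proof}
On the subspace $\{F_\varphi\}$ of $L^1(\varpi)$, the functional $F\mapsto\int F\,d\varpi$ is dominated by the sublinear functional $M\int F_-\,d\varpi$. By the Hahn--Banach theorem it has a dominated extension to $L^1(\varpi)$. This extension is bounded, so it has the form $-\int EF\,d\varpi$. Testing with $F\ge0$ and with $F\le0$ gives $0\le E\le M$. Thus $\int(1+E)F_\varphi\,d\varpi=0$ for all $\varphi$. Let $A$ be the symmetric part of $1+E$.
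\end{proof}

\subsection{A self-similar solution}

\begin{prop}\label{P6}
Let $\rho\in(0,\frac16]$, $\theta\in(0,\frac13]$, $m,q\in\mathbb N$ and $\alpha=(1-2\theta)/m$. Assume that
$$m+1+mq\le(4\rho)^{-n},\qquad\kappa:=q\alpha\rho^{n-2s}<1 .$$
Then there are a symmetric measurable $A$ with
$$1\le A\le\frac{C_0}{\theta(1-\kappa)},\qquad C_0=C_0(n,s,\rho),$$
and a bounded weak solution $u\in H^s$ of $L_Au=0$ in $Q_0$, such that $u\notin W^{t,p}_{loc}(Q_0)$ whenever $0<t<1$, $1\le p<\infty$ and $mq\,\alpha^p\rho^{n-tp}\ge1$.
\end{prop}

\begin{proof}
Constants denoted by $C$ depend only on $n,s,\rho$.

\emph{Step 1: The function $u$.} Place in $Q_0$ cubes $P_0,\dots,P_m$ and $Q_{i,l}$ $(1\le i\le m,\ 1\le l\le q)$ of side $\rho$, at distance at least $\rho$ from each other and from $\partial Q_0$. Choose $w\in C_c^\infty(Q_0)$ with $0\le w\le1$, $\|w\|_{C^2}\le C$ and
$$w=\frac im\ \text{ on }P_i,\qquad w=\frac{i-1+\theta}m\ \text{ on }Q_{i,l}.$$
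For a cube $Q$, let $\Psi_Q$ be the map $x\mapsto x_0+rx$, $r>0$, that takes $Q_0$ onto $Q$, and let $w_Q=w\circ\Psi_Q^{-1}$. The \emph{children} of $Q$ are the $mq$ cubes $\Psi_Q(Q_{i,l})$. Let $\cQ_0=\{Q_0\}$, and let $\cQ_{k+1}$ consist of the children of the cubes in $\cQ_k$. To a child $Q'=\Psi_Q(Q_{i,l})$ we attach the cubes
$$(Q')^+=\Psi_Q(P_i),\qquad(Q')^-=\Psi_Q(P_{i-1}).$$
We also put $Q_0^\pm=Q_0\pm3e_1$. Take $\zeta\in C_c^\infty(\R^n\setminus\overline{Q_0})$ with $\zeta=2$ on $Q_0^+$ and $\zeta=-1$ on $Q_0^-$, and define
$$u=\zeta+u_*,\qquad u_*=\sum_{k\ge0}\alpha^k\sum_{Q\in\cQ_k}w_Q .$$
By interpolation between $L^2$ and $W^{1,2}$, the squared $H^s$ norm of the $k$th term is at most $C(mq\alpha^2\rho^{n-2s})^k\le C\kappa^k$. So the series converges in $H^s$.

On $Q\in\cQ_k$ we have $u_*=\text{const}+\alpha^ku_*\circ\Psi_Q^{-1}$. Induction on the partial sums shows that $0\le u_*\le1$, and hence that $\frac{i-1+\theta}m\le u_*\le\frac{i-\theta}m$ on $Q_{i,l}$. As $u_*=i/m$ on $P_i$ and $\alpha\le1/m$, we obtain
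\begin{equation}\label{gap}
\pm(u(y)-u(x))\ge\theta\alpha^k\qquad\text{for }x\in Q\in\cQ_k,\ y\in Q^\pm .
\end{equation}
The sets $Q\times Q^\pm$ are pairwise disjoint. This is clear within one generation. Across generations it holds because the cubes $Q^\pm$, $Q\in\cQ_k$, avoid $\bigcup\cQ_k$, which contains the attached cubes of all later generations. On $Q\times Q^\pm$ we have $|x-y|\le C\rho^k$. So \eqref{gap} gives, for some $c>0$,
$$[u]^p_{W^{t,p}((\rho,1-\rho)^n)}\ge c\sum_{k\ge1}(mq\,\alpha^p\rho^{n-tp})^k .$$
This proves the last assertion. It remains to verify the hypothesis of Lemma \ref{HB}.

\emph{Step 2: Oscillation of test functions.} Fix $\varphi\in C_c^\infty(Q_0)$. Let $\mathcal D=\int(F_\varphi)_-\,d\varpi$ and $\pi_k=(\alpha\rho^{n-2s})^k$. For $x\in Q\in\cQ_k$ put
$$\beta_Q(x)=\fint_{Q^+}(\varphi(x)-\varphi(y))_+\,dy+\fint_{Q^-}(\varphi(x)-\varphi(y))_-\,dy,\qquad d_Q=\fint_Q\beta_Q .$$
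By \eqref{gap} and disjointness, the numbers $Y_k=\pi_k\sum_{Q\in\cQ_k}d_Q$ satisfy $\sum_kY_k\le C\mathcal D/\theta$. By the definition of $\beta_Q$,
\begin{equation}\label{sandwich}
\varphi_{Q^-}-\beta_Q\le\varphi\le\varphi_{Q^+}+\beta_Q\quad\text{on }Q .
\end{equation}
Therefore
$$e_Q:=\varphi_{Q^+}-\varphi_{Q^-}+2d_Q\ge0,\qquad O_Q:=\fint_Q|\varphi-\varphi_{Q^-}|\le e_Q+d_Q .$$
The key point is that the sum over the children $Q'$ of $Q$ telescopes in $i$. Averaging \eqref{sandwich} over $\Psi_Q(P_m)$ and over $\Psi_Q(P_0)$, we find
$$\sum_{Q'}(e_{Q'}-2d_{Q'})=q\big(\varphi_{\Psi_Q(P_m)}-\varphi_{\Psi_Q(P_0)}\big)\le q\,(e_Q+2\rho^{-n}d_Q).$$
Let $X_k=\pi_k\sum_{Q\in\cQ_k}e_Q$. Since $q\pi_{k+1}=\kappa\pi_k$, we get $X_{k+1}\le\kappa X_k+C(Y_k+Y_{k+1})$. Moreover $X_0=2Y_0$, because $\varphi$ vanishes on $Q_0^\pm$. Iterating and summing yields
\begin{equation}\label{osc}
\sum_k\pi_k\sum_{Q\in\cQ_k}O_Q\le\sum_k(X_k+Y_k)\le\frac{C\mathcal D}{\theta(1-\kappa)} .
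\end{equation}

\emph{Step 3: Estimate of $\cE_1(u,\varphi)$.} Let $Q\in\cQ_k$ have centre $x_Q$ and ancestors $Q=Q^{(0)}\subset Q^{(1)}\subset\dots\subset Q^{(k)}=Q_0$. The function $L_1w_Q$ has integral zero and satisfies
$$|L_1w_Q(y)|\le C\rho^{-2sk}(1+\rho^{-k}|y-x_Q|)^{-n-2s}.$$
By the separation of the cubes, $1+\rho^{-k}|y-x_Q|\ge\rho^{-j}/C$ for $y\notin Q^{(j-1)}$, $1\le j\le k+1$. The constants $\varphi_{(Q^{(i)})^-}$ and $\varphi_{(Q^{(i+1)})^-}$ differ by at most $O_{Q^{(i)}}+\rho^{-n}O_{Q^{(i+1)}}$. Hence
$$\fint_{Q^{(j)}}|\varphi-\varphi_{Q^-}|\le C\sum_{i\le j}O_{Q^{(i)}}.$$
Outside $Q_0$ we have $\varphi=0=\varphi_{Q_0^-}$, so there the same bound holds pointwise with $j=k$. Splitting $\R^n$ along the ancestors of $Q$, we obtain
$$\alpha^k|\cE_1(w_Q,\varphi)|=\alpha^k\Big|\int L_1w_Q\,(\varphi-\varphi_{Q^-})\Big|\le C\pi_k\sum_{j=0}^k\rho^{2sj}\sum_{i\le j}O_{Q^{(i)}}\le C\pi_k\sum_{j=0}^k\rho^{2sj}O_{Q^{(j)}} .$$
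Now sum over $Q$ and $k$. A cube of generation $k'$ has $(mq)^j$ descendants in generation $k'+j$. Its total weight is therefore at most $C\pi_{k'}\sum_j(mq\alpha\rho^n)^j\le C\pi_{k'}$, as $mq\rho^n\le1/4$. Also $|\cE_1(\zeta,\varphi)|\le C\int|\varphi|=CO_{Q_0}$. With \eqref{osc} we conclude that $\cE_1(u,\varphi)\le C\mathcal D/(\theta(1-\kappa))$, and Lemma \ref{HB} provides $A$.
\end{proof}

\section{Proofs of the main results}\label{proofs}
We first localize the equation. Let $A\in\cL(\Lambda)$ and let $u$ be a weak solution of \eqref{eq}. Take $\eta,\eta_1\in C_c^\infty(\Omega)$ with $\eta_1=1$ near $\operatorname{supp}\eta$, and put $z=\eta_1u$. We have the identity
$$D_h(\eta z)D_h\varphi-D_hz\,D_h(\eta\varphi)=D_h\eta\,(zD_h\varphi-\varphi D_hz).$$
It shows that for all Schwartz functions $\varphi$
\begin{equation}\label{loc}
\cE_A(\eta u,\varphi)=\langle\eta f+g,\varphi\rangle+\iint A_h\,D_h\eta\,(zD_h\varphi-\varphi D_hz)\,dx\,d\nu,
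\end{equation}
where $g(x)=2\eta(x)\int A(x,y)(1-\eta_1(y))u(y)|x-y|^{-n-2s}dy$. The function $g$ has compact support and is bounded by $C\|u\|_{L^1_{2s}}$.

Let $\sigma,t\in(2s-\tau,\tau)$ and $1\le p\le\infty$. By Minkowski's inequality, $\int A_hD_h\eta\,D_hz\,d\nu$ has $L^p$ norm at most $C\|z\|_{W^{\sigma,p}}$. The remaining term in \eqref{loc} is the distribution $F=\int D_{-h}(A_h\,z\,D_h\eta)\,d\nu$, for which
$$\|\Delta_jF\|_p\le Cm_{j0}\|z\|_p\le C(1+j)2^{(2s-\tau)j}\|z\|_p .$$
Since $t<\tau$, it follows that
\begin{equation}\label{loc2}
\|L_A(\eta u)\|_{W^{t-2s,p}}\le C\big(\|\eta f\|_{W^{t-2s,p}}+\|u\|_{L^1_{2s}}+\|\eta_1u\|_{W^{\sigma,p}}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $2s-\tau<t_1<t_2<\min\{s,t\}$. Let $\delta$ be admissible in Proposition \ref{P1} for both $t_2$ and $t$. Choose exponents $\min\{2,p\}=p_0\le\dots\le p_l=p$ with $n/p_i-n/p_{i+1}<t_2-t_1$. Then $u\in W^{t_2,p_0}_{loc}$, and $f\in W^{t_2-2s,p_i}_{loc}$ for all $i$.

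If $u\in W^{t_2,p_i}_{loc}$, then $u\in W^{t_1,p_{i+1}}_{loc}$ by the Sobolev embedding. Then \eqref{loc2} and Proposition \ref{P1} give $u\in W^{t_2,p_{i+1}}_{loc}$. After $l$ steps we have $u\in W^{t_2,p}_{loc}$, and one more application gives $u\in W^{t,p}_{loc}$. The estimate follows by carrying out these steps with nested cutoff functions supported in the interior of $\{\zeta=1\}$. For weakly VMO coefficients, apply the result in each $\Omega'\Subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, $u\in W^{t,p}_{loc}(\Omega)$ for all $t\in(0,\tau)$. Let $\Omega'\Subset\Omega$ and take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\Omega'$. The coefficient $\tilde A=\zeta(x)\zeta(y)A$ is weakly VMO in $\Omega'$. For small $r$, its modulus over $\R^n$ is at most $C(\omega_A(r)+r)$. On compact subsets of $\Omega'$, $L_{\tilde A}u-f$ is a function bounded by $C(1+|u|)$, so it lies in $L^p_{loc}\subset H^{\tau-2s,p}_{loc}$. Replacing $(A,\Omega)$ by $(\tilde A,\Omega')$, we may assume that Proposition \ref{P3} applies.

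As $zD_h\varphi=D_h(z\varphi)-\varphi(\cdot+h)D_hz$, the double integral in \eqref{loc} equals
$$\cE_A(\eta,z\varphi)-\iint A_h\,D_h\eta\,D_hz\,\big(\varphi+\varphi(\cdot+h)\big)\,dx\,d\nu .$$
The second term is at most $C\|\varphi\|_{p'}$ in modulus. By the Sobolev embedding, $z\in H^{2s-\tau,p_1}$ for some $p_1>p$. Let $\frac1r=\frac1{p_1}+\frac1{p'}<1$. Proposition \ref{P3}(a) with exponent $r'$ and (F3) give
$$|\cE_A(\eta,z\varphi)|\le C\|z\varphi\|_{H^{2s-\tau,r}}\le C\|\varphi\|_{H^{2s-\tau,p'}} .$$
Hence $L_A(\eta u)\in H^{\tau-2s,p}$, and $\eta u\in H^{\tau,p}$ by Proposition \ref{P3}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $n=1$ this is contained in Propositions \ref{P4} and \ref{P5}. For $n\ge2$, use $u(x_1)$, $A(x_1,y_1)$ and $c_{n,s}f(x_1)$, where $c_{n,s}$ is defined by $\int_{\R^{n-1}}|h|^{-n-2s}dh'=c_{n,s}|h_1|^{-1-2s}$. Indeed, integrating first in $x'$ and then in $h'$ turns $\cE_A(u,\varphi)$ into $c_{n,s}$ times the one-dimensional form with test function $\int\varphi\,dx'$. The bound on $|A-1|$ persists because $\omega$ is nondecreasing.
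\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) The function $\epsilon\mapsto\sqrt{\gamma(s+\epsilon)\gamma(s-\epsilon)}/\gamma(s)$ is smooth and even near $0$, so it is at most $1+C\epsilon^2$ there. Also $\frac{\Lambda^2-1}{\Lambda^2+1}\le1-\Lambda^{-2}$. Hence Proposition \ref{P2} applies with $t=s+c/\Lambda$ for a small $c=c(n,s)$. Combine it with \eqref{loc2} for $\sigma=s$ and $p=2$.

(ii) In Proposition \ref{P6} take $m=1$ and $\rho=q^{-1/(n-2s)}$, where $q=q(n,s)$ is so large that $\rho\le\frac16$ and $q+2\le(4\rho)^{-n}$. Then $\kappa=\alpha=1-2\theta$. For $\Lambda\ge3\sqrt{C_0}$ let $\theta=\sqrt{C_0}/\Lambda$. Then $1\le A\le\Lambda^2$, so $A/\Lambda\in\cL_0(\Lambda)$. The condition $q\alpha^p\rho^{n-tp}\ge1$ means that
$$t-\frac{2s}p\ge\frac{\log(1-2\theta)}{\log\rho},$$
and the right-hand side is at most $C/\Lambda$.

(iii) Take $\theta=\frac13$, $m=\lfloor2^{-n-1}\rho^{-s}\rfloor$ and $q=\lfloor m\rho^{2s-n}\rfloor$ with $\rho$ small. Then $m+1+mq\le3mq\le(4\rho)^{-n}$ and $\kappa\le\frac13$. Moreover
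$$mq\,\alpha\rho^{n-t}=\tfrac13q\rho^{n-t}\ge c\rho^{s-t},$$
which is at least $1$ for small $\rho$ because $t>s$. Proposition \ref{P6} with $p=1$ completes the proof.
\end{proof}

\end{document}
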